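\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Reconstruction of a hidden Hawkes network]{Reconstruction of the hidden part of a partially observed interacting system of Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
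Consider $N$ subcritical Hawkes processes with mean field interactions along a dense directed Erd\H{o}s--R\'enyi graph. Only $K=N^{\alpha+o(1)}$ of them are observed, up to time $t$. Earlier work estimates the density of the graph. We show that the graph itself can be recovered, including the number of hidden individuals and the edges between them, and we find the exact exponent of the time required. Let $\alpha\in(0,1)$, $1/\alpha\notin\mathbb N$ and $s=\lceil 1/\alpha\rceil$. For the edges with $h\in\{0,1,2\}$ hidden endpoints, the threshold is
$$t_h=N^2(N^2/K)^{hs},$$
up to a factor $N^{o(1)}$. Above it, all these edges are recovered without error, with no knowledge of the parameters. Below it, no estimator does better than a constant guess, even if the parameters are known. For $h\ge1$, the exponent jumps at each of the points $\alpha=1/2,1/3,\dots$
\end{abstract}

\maketitle
\tableofcontents

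\section{Introduction}

\subsection{Motivation}
Hawkes processes describe neurons, traders or members of a social network who excite one another along the edges of an unknown graph. Usually only a small part of the population is recorded, and one would like to know what this part reveals about the graph.

Delattre and Fournier \cite{DF} proposed a model in which each edge is present with probability $p$. They estimated $p$ from the whole population and raised the question of partial observation. Liu \cite{Liu} estimated $p$ from $K$ of the $N$ individuals. In the subcritical case, the rate in \cite{Liu} is $\frac1{\sqrt K}+\frac N{t\sqrt K}+\frac N{K\sqrt t}$, up to a small loss. A central limit theorem was then proved by Liu, Xu and Zhang \cite{LXZ}. See Chevallier, L\"ocherbach and Ost \cite{CLO} for a related model in discrete time. These works recover one number about the graph.

The edges themselves have mainly been studied when everybody is observed, see Achab et al.\ \cite{Ach}, Mossel and Sridhar \cite{MS} and Linkerh\"agner et al.\ \cite{Lin}. The last paper finds the optimal observation time for sparse graphs. With hidden individuals, Matta, Santos and Sayed \cite{MSS} recover the edges between the observed nodes of a linear diffusion network. Jin and Huang \cite{JH} identify latent Hawkes processes from ranks of covariance matrices, when each of them has suitable observed surrogates. In the model of \cite{DF,Liu} with $K\ll N$, the hidden individuals far outnumber the observed ones, and each of them influences a fixed proportion of the population. We know of no earlier result that recovers an edge with a hidden endpoint in this model.

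\subsection{Model}
There is an edge $j\to i$ when $\theta_{ij}=1$. Individual $i$ acts spontaneously at rate $\mu$. In addition, an action of age $x$ of an individual $j$ with $\theta_{ij}=1$ increases its rate by $\phi(x)/N$. We record the actions of the individuals $1,\dots,K$ during $[0,t]$.

\subsection{Main goals}
We want to recover the matrix $(\theta_{ij})$ and to know how long this takes. Hidden individuals have no names, so recovery is understood up to their relabelling. We show that the whole graph can be recovered from a record of polynomial length when $K$ is any positive power of $N$, and that this is impossible when $K=N^{o(1)}$. We determine the exponent for each kind of edge. The lower bounds are proved for the Hawkes system itself.

\section{Main results}

\subsection{Setting}
Write $[N]=\{1,\dots,N\}$. Let $(\theta_{ij})_{i,j\in[N]}$ be i.i.d.\ Bernoulli$(p)$ variables. Let $(\Pi^i)_{i\in[N]}$ be independent Poisson measures on $[0,\infty)^2$ with Lebesgue intensity, independent of $\theta$. The system is
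\begin{equation*}
Z^i_t=\int_0^t\!\!\int_0^\infty\indiq_{\{z\le\lambda^i_x\}}\Pi^i(dx,dz),\qquad
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_0^{t-}\phi(t-x)\,dZ^j_x .
\end{equation*}
It is well posed by \cite[Proposition 1]{DF}. The individuals of $\cO=[K]$ are \emph{observed} and those of $\cH=[N]\setminus\cO$ are \emph{hidden}. The observation is $(Z^i_x)_{i\in\cO,\,x\le t}$.

For $h\in\{0,1,2\}$, let $\cE_h$ be the set of pairs $(i,j)$ with $i\ne j$ and with exactly $h$ hidden members. Let $\mathfrak S$ be the group of permutations of $[N]$ that fix every observed individual.

\subsection{Assumptions}
The function $\phi$ is measurable and nonnegative, vanishes on $(-\infty,0)$, and $\Lambda=\int\phi$. We always assume that
\begin{equation}\tag{$H$}
\mu>0,\quad p\in(0,1),\quad \Lambda p\in(0,1),\quad \|\phi\|_\infty<\infty,\quad \int x^q\phi(x)dx<\infty\ \hbox{ for all }q\ge1 .
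\end{equation}
These parameters are fixed. We let $N\to\infty$ with
\begin{equation}\tag{$R$}
K=N^{\alpha+o(1)},\quad t=N^{\gamma+o(1)},\qquad \alpha\in(0,1),\quad 1/\alpha\notin\mathbb N,\quad\gamma>0 .
\end{equation}
We put $s=\lceil1/\alpha\rceil$, so that $s\ge2$ and $\alpha(s-1)<1<\alpha s$. Finally,
$$
t_h=N^2(N^2/K)^{hs},\qquad \gamma_h=2+hs(2-\alpha),\qquad r_h=2+h(s-1).
$$
Thus $t_h=N^{\gamma_h+o(1)}$, and $|\cE_h|$ is of order $K^{2-h}N^h$.

\subsection{The result above the threshold}

\begin{theorem}\label{up}
Assume $(H)$ and $(R)$. Let $h\in\{0,1,2\}$ and $\gamma>\gamma_h$. There is an estimator $\hat\theta$ such that, with probability tending to $1$, for some $\pi\in\mathfrak S$,
$$
\hat\theta_{\pi(i)\pi(j)}=\theta_{ij}\quad\hbox{for all }(i,j)\in\cE_0\cup\dots\cup\cE_h .
$$
It uses only the observation and the exponents $\alpha,\gamma$. It does not use $\mu$, $\phi$, $p$ or $N$. If $h\ge1$, it also finds the exact value of $N$ with probability tending to $1$.
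\end{theorem}

\begin{remark}
The density of the recovered edges estimates $p$ with precision $1/K$, $1/\sqrt{NK}$ and $1/N$ for $h=0,1,2$. The last rate is that of a statistician who is given the graph. The bound of \cite{Liu} never goes below $1/\sqrt K$, but it applies to much shorter records.
\end{remark}

\subsection{The result below the threshold}
The better of the two constant matrices is wrong on a proportion $\min(p,1-p)+o(1)$ of the entries.

\begin{theorem}\label{low}
Assume $(H)$ and $(R)$. Let $h\in\{0,1,2\}$ and $\gamma<\gamma_h$. Let $\hat\theta\in\{0,1\}^{N\times N}$ be any function of the observation, of $\mu,\phi,p,N$ and of the entries of $\theta$ in $\bigcup_{h'<h}\cE_{h'}$. Then for all $\varepsilon>0$,
$$
P\Big(\min_{\pi\in\mathfrak S}\frac1{|\cE_h|}\sum_{(i,j)\in\cE_h}\indiq_{\{\hat\theta_{\pi(i)\pi(j)}\ne\theta_{ij}\}}\le\min(p,1-p)-\varepsilon\Big)\longrightarrow0 .
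$$
If $h\ge1$, the minimum may be taken over all permutations of $[N]$.
\end{theorem}

\begin{cor}\label{subpoly}
Assume $(H)$, $K=N^{o(1)}$ and $t\le N^{O(1)}$. Then the conclusion of Theorem \ref{low} holds with $h=2$.
\end{cor}

\begin{remark}
The content of the two theorems lies in the cases $h=1,2$. The case $h=0$ only involves covariances, and is the first step of the reconstruction. The first values of the exponents are as follows.
$$
\begin{array}{c|ccc}
&\gamma_0&\gamma_1&\gamma_2\\\hline
1/2<\alpha<1&2&6-2\alpha&10-4\alpha\\
1/3<\alpha<1/2&2&8-3\alpha&14-6\alpha
\end{array}
$$
So the time needed for the whole graph drops from $N^{11}$ to $N^8$ when $K$ crosses $\sqrt N$.
\end{remark}

\begin{remark}
We do not study the factors $N^{o(1)}$, the points where $1/\alpha$ is an integer, or the loops $\theta_{kk}$ of hidden individuals. The theorems concern the length of the record. One step of our estimator is an exhaustive search, and we make no claim about computing time.
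\end{remark}

\section{On the choice of the estimators}

This section is informal.

\subsection{Why the time $t_h$ is sufficient}
A hidden individual $k$ contributes a term of order $N^{-r}\theta_{i_1k}\cdots\theta_{i_rk}$ to the joint cumulant of $r$ observed individuals $i_1,\dots,i_r$. Hence the vector $(\theta_{ik})_{i\in\cO}$, suitably centred, can serve as a \emph{signature} of $k$. The $N-K$ signatures are not linearly independent. Their $s$-th tensor powers are almost orthogonal, and $s$ is the first order at which the dimension allows this.

To see an edge $k\to l$ with $h$ hidden endpoints, we therefore attach $s$ observed children to each hidden endpoint. The resulting tree has $1+hs$ edges and $r_h$ observed vertices. It contributes $N^{-1-hs}$ to about $K^{hs}$ cumulants of order $r_h$, each of which is measured with error $t^{-1/2}$. It is visible when $tK^{hs}N^{-2-2hs}\gg1$, that is, when $t\gg t_h$.

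There are two obstacles. First, the mean field and the edges between observed individuals produce much larger terms, with unknown coefficients. We remove them exactly, by taking differences of cumulants over groups of observed individuals with no edge between them. Second, the signatures are unknown. We find them as near-maximizers of a form of degree $s+1$. This is a standard approach to random tensor decomposition, see Ge and Ma \cite{GM}. We need it for ranks almost up to $K^s$, which is the information-theoretic limit (see \cite{TD}), for a tensor with missing entries and structured errors.

\subsection{Why it is necessary}
Before time $t_h$, the cumulants of order at least $r_h$ are too noisy. Those of lower order may be known accurately, but they contain too few bits. For example, a tree with fewer than $2s$ observed vertices has a centre all of whose branches contain at most $s-1$ of them. So all the cumulants of order less than $2s$ are determined by about $NK^{s-1}\ll N^2$ numbers.

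It remains to show that the observation contains no more information than its noisy cumulants. This is Lemma \ref{info}. It is an analogue for cluster processes of the moment bounds used by Bandeira, Niles-Weed and Rigollet \cite{BNR} for Gaussian mixtures.

\section{Clusters and cumulants}

\subsection{Some notations}
Constants $c,C>0$ do not depend on $N$, which is always large. We write w.h.p.\ for ``with probability tending to $1$'', and $P_\theta$, $\E_\theta$ when we condition on $\theta$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for all $\varepsilon,A>0$, we have $P(|X|>N^\varepsilon Y)\le N^{-A}$ for $N$ large, uniformly in the indices involved. Such a bound holds simultaneously for polynomially many indices. A quantity is \emph{negligible} if it is $O(N^{-A})$ for all $A$.

Put $a=(1+\Lambda p)/2<1$ and $L=\lceil\log^2N\rceil$. Put $\Delta=K^{\epsilon_0}$, where $\epsilon_0>0$ is a small constant chosen later. Let $\Omega$ be the event that all the row sums and column sums of $\Lambda\theta/N$ are at most $a$. By Hoeffding's inequality, $P(\Omega^c)$ is negligible.

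\subsection{The tree formula}
Given $\theta$, the system is a Poisson cluster process \cite{HO}. Immigrants of each type $j\in[N]$ arrive at rate $\mu$. A point of type $j$ born at time $x$ has children of type $i$ at rate $\theta_{ij}\phi(\cdot-x)/N$. A \emph{cluster} is an immigrant together with all its descendants.

Let $\mathbb T_r$ be the set of finite rooted trees, up to isomorphism, in which $r$ distinct vertices are labelled $1,\dots,r$ and every vertex without children is labelled. The labelled vertices are called \emph{marks}. Let $m=m(\tau)$ be the number of unmarked vertices of $\tau$, so that $\tau$ has $m+r-1$ edges. Suppressing the unmarked vertices with one child leaves fewer than $2r$ vertices. Hence there are at most $C(m+1)^{2r}$ trees with a given $m$.

For $\bi\in[N]^r$, $\bt\in\mathbb R^r$ and an interval $U$, set
\begin{align*}
T_\tau(\bi)&=\Lambda^{m+r-1}N^{-m}\sum_\psi\prod_{w\to w'}\theta_{\psi(w')\psi(w)},\\
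g^U_\tau(\bt)&=\int\indiq_U(t_{\rm root})\prod_{w\to w'}\frac{\phi(t_{w'}-t_w)}\Lambda\prod_{w\ \rm unmarked}dt_w .
\end{align*}
Here $w\to w'$ runs over the edges of $\tau$, from parent to child. The sum runs over all maps $\psi$ from the vertices to $[N]$ that send each mark $b$ to $i_b$.

Consider the ordered $r$-tuples of distinct points that lie in one cluster, whose immigrant is born in $U$. Their intensity at types $\bi$ and times $\bt$ is
\begin{equation}\label{tree}
\kappa^U_r(\bi,\bt)=\mu N^{1-r}\sum_{\tau\in\mathbb T_r}T_\tau(\bi)\,g^U_\tau(\bt).
\end{equation}
Indeed, classify the tuples according to the tree formed by the $r$ points and their ancestors, and apply the Mecke formula to each generation. The functions $\kappa^U_r$ are the factorial cumulant densities. Tree formulas for Hawkes cumulants are due to Jovanovi\'c, Hertz and Rotter \cite{JHR}.

\begin{lemma}\label{basic}
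Fix $r\ge1$.

(i) We have $g^U_\tau\le C$, and the integral of $g^U_\tau$ over any $r-1$ of its variables is at most $1$.

(ii) On $\Omega$, $T_\tau\le\Lambda^{r-1}a^m$. Hence, on $\Omega$, $\kappa^U_r$ and its integral over any $r-1$ time variables are at most $CN^{1-r}$, and the trees with $m>L$ contribute a negligible amount to both.

(iii) W.h.p., no cluster started before time $t+\Delta$ lasts longer than $\Delta$.
\end{lemma}

\begin{proof}
Choose a mark with no marked ancestor. Cut the edges entering the $r-1$ other marks, and bound the corresponding factors by $\|\phi\|_\infty/\Lambda$ in $g^U_\tau$ and by $\Lambda$ in $T_\tau$. Each remaining component contains one mark. Eliminate its unmarked vertices one by one, starting with those farthest from the mark. Each gives a factor at most $1$ in $g^U_\tau$, and a row or column sum of $\Lambda\theta/N$ in $T_\tau$. The same elimination without cutting bounds the integral of $g_\tau^U$. This proves (i) and (ii).

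On $\Omega$, a cluster has on average at most $a^n$ points of generation $n$, born after $n$ independent delays of density $\phi/\Lambda$. So it lasts longer than $\Delta$ with probability at most $C_q\Delta^{-q}\sum_nn^qa^n$, for every $q$. The mean number of clusters is polynomial in $N$, whence (iii).
\end{proof}

\section{Analysis of some random tensors}

In this section, an edge is any ordered pair $e=(j\to i)$, loops included. We put $\theta_e=\theta_{ij}$, $\xi_e=\theta_e-p$ and $\xi_F=\prod_{e\in F}\xi_e$. The monomials $\xi_F$ form an orthogonal basis of the functions of $\theta$. We say that $F$ \emph{touches} a set if one of its edges has an endpoint in that set. We use hypercontractivity \cite[Chapter 10]{OD}: a polynomial $f$ of degree $d$ in $\theta$ satisfies
\begin{equation}\label{hyp}
\|f\|_{L^q}\le(C_pq)^{d/2}\|f\|_{L^2},\qquad q\ge2 .
\end{equation}
In particular, $f\prec\|f\|_{L^2}$ if $d$ is bounded.

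\subsection{A counting lemma}

\begin{lemma}\label{count}
Let $d$ be fixed, and let each of $\mathcal Y_1,\dots,\mathcal Y_d$ be a family of disjoint subsets of $[N]$. For $y\in\prod_b\mathcal Y_b$, let $G_y$ be a function of at most $C$ entries of $\theta$, with $|G_y|\le C$. Call the index $b$ \emph{active} if, for all $y$, every monomial of $G_y$ touches $y_b$. Then
$$
\sum_yG_y\prec\prod_{b\ \rm active}|\mathcal Y_b|^{1/2}\prod_{b\ \rm not\ active}|\mathcal Y_b| .
$$
\end{lemma}

\begin{proof}
Fix the coordinates that are not active. A given monomial then occurs for a bounded number of $y$. This bounds the $L^2$ norm, and we conclude by \eqref{hyp}.
\end{proof}

We call $e$ a \emph{simple edge} of $G$ if $G=\xi_eG'$, where $G'$ does not depend on $\theta_e$. The index $b$ is active as soon as each nonzero $G_y$ has a simple edge touching $y_b$. We also note the following consequence. If all $|\mathcal Y_b|\le K$, and if $G_y$ depends only on edges touching $y_1\cup\dots\cup y_d$, then
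\begin{equation}\label{lln}
\sum_y(G_y-\E G_y)\prec K^{d-1/2}.
\end{equation}
To see this, sort the monomials according to the first $y_b$ they touch.

\subsection{Expansion of the cumulants}
Fix $r$ and deterministic weights $\omega_\tau\in[0,1]$, and set
\begin{equation}\label{defT}
T(\bi)=\sum_{\tau\in\mathbb T_r,\ m(\tau)\le L}\omega_\tau T_\tau(\bi).
\end{equation}
Let $W\supset\{i_1,\dots,i_r\}$ with $|W|\le2r$, and let $\theta_W=(\theta_{ij})_{i,j\in W}$. We expand
$$T(\bi)=\sum_FT[F]\,\xi_F,$$
where no edge of $F$ has both endpoints in $W$, and $T[F]$ is a function of $\theta_W$. The endpoints of $F$ outside $W$ are its \emph{outer nodes}. Their number is $v(F)$. A map $\psi$ is \emph{generic} if it sends the unmarked vertices injectively into $[N]\setminus W$. Expansions of this kind are familiar from the theory of graph matrices \cite{AMP}.

\begin{lemma}\label{expand}
Let $v,V\ge0$ be fixed.

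(i) If $v(F)=v$, then $|T[F]|\le CN^{-v}$. The maps that are not generic contribute at most $CN^{-v-1}$ to $T[F]$.

(ii) We have $\sum_{v(F)\ge V}T[F]\xi_F\prec N^{-V/2}$.
\end{lemma}

\begin{proof}
Let $\mathbf E$ denote the average over a uniform map $\psi$. Let $\psi^\circ$ be the set of images of edges of $\tau$ that are not inside $W$. Since $\theta_e^2=\theta_e$,
\begin{equation}\label{coef}
0\le T_\tau[F]\le\Lambda^{m+r-1}\mathbf E\big[\indiq_{\{F\subset\psi^\circ\}}p^{|\psi^\circ|-|F|}\big].
\end{equation}
Reveal the images of the unmarked vertices one at a time. A vertex is \emph{fresh} if its image is outside $W$ and has not appeared before, and \emph{stale} otherwise. The edges entering fresh vertices have distinct images. Hence $|\psi^\circ|$ is at least the number of fresh vertices minus one. Each vertex is stale with conditional probability at most $\varpi=2(m+r)/N$. Summing over the possible sets of stale vertices, we find, for $m'\le2m$ revealed vertices,
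\begin{equation}\label{stale}
\mathbf E\big[p^{\#\rm fresh}\indiq_{\{\#{\rm stale}\ge V\}}\big]\le(m'\varpi/p)^V(p+\varpi)^{m'} .
\end{equation}
Moreover $\Lambda(p+\varpi)\le a$, because $m\le L$.

(i) The outer nodes of $F$ need preimages. There are at most $m^v$ choices, each of probability $N^{-v}$. Reveal these first, and apply \eqref{stale} with $V=0$ to the other vertices. This gives $T_\tau[F]\le C(m+1)^va^mN^{-v}$. For a map that is not generic we may take $V=1$, which gains a factor $C(m+1)^2/N$. Both bounds are summable over $\tau$.

(ii) Let $\psi,\psi'$ be independent. We have $\E\xi_F^2=(p(1-p))^{|F|}$ and
$$
\sum_{F\subset\psi^\circ\cap\psi'^\circ}p^{|\psi^\circ|+|\psi'^\circ|-2|F|}(p(1-p))^{|F|}=p^{|\psi^\circ\cup\psi'^\circ|}.
$$
Reveal $\psi$ and then $\psi'$. If $\psi^\circ\cap\psi'^\circ$ has at least $V'$ outer nodes, then at least $V'$ of the $2m$ vertices are stale. By \eqref{coef} and \eqref{stale}, the part of $T_\tau$ with $v(F)\ge V'$ has $L^2$ norm at most $C(m+1)^{V'}a^mN^{-V'/2}$. Summing over $\tau$, the same part of $T$ has $L^2$ norm at most $C_{V'}N^{-V'/2}$, for every $V'$. Given $A$, take $V'$ large and apply Chebyshev's inequality to this part. The part with $V\le v(F)<V'$ has bounded degree, so \eqref{hyp} applies to it.
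\end{proof}

\subsection{Contrasts}
The sets $\{1,2\},\{3,4\},\dots$ contained in $\cO$ are called \emph{couples}. For a couple $j=\{j^-,j^+\}$ and $u\in[N]$, put
$$
\sigma_u(j)=\theta_{j^+u}-\theta_{j^-u},\qquad\eta_u(j)=\theta_{uj^+}-\theta_{uj^-}.
$$
The vector $\sigma_u$ is the \emph{signature} of $u$.

A \emph{slot} is a couple or a single observed individual. We consider tuples $\bj=(j_1,\dots,j_r)$ of $r\ge3$ slots, at most one of which is single, and we take $W=j_1\cup\dots\cup j_r$. Let $\chi(\bj)=1$ if the slots are disjoint and $\theta_W$ vanishes, except possibly on the loop of the single slot. Let $\chi(\bj)=0$ otherwise. The \emph{contrast} of $T$ is
\begin{equation}\label{defD}
D(\bj)=\chi(\bj)\sum_{\bi\in j_1\times\dots\times j_r}{\rm sgn}(\bi)\,T(\bi),\qquad{\rm sgn}(\bi)=(-1)^{\#\{b\,:\,i_b=j_b^-\}} .
\end{equation}
When all the slots are couples, we also put
$$
S_{u,0}(\bj)=\chi(\bj)\prod_{b=1}^r\sigma_u(j_b),\qquad S_{u,b}(\bj)=\chi(\bj)\,\eta_u(j_b)\prod_{b'\ne b}\sigma_u(j_{b'})\quad(1\le b\le r),
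$$
and $S_b=\sum_{u\in[N]}S_{u,b}$. Note that $S_{u,b}(\bj)=0$ if $u\in W$.

Let $\tau_{0,0}$ be the tree with an unmarked root whose children are the $r$ marks. Let $\tau_{b,0}$ be the same tree rooted at the mark $b$. Let $\tau_{b,\ell}$ be obtained from $\tau_{b,0}$ by adding a chain of $\ell$ unmarked ancestors above the root. Set
\begin{equation}\label{defc}
c_b=\Lambda^r\sum_{0\le\ell<L}(\Lambda p)^\ell\omega_{\tau_{b,\ell}},\qquad0\le b\le r .
\end{equation}

\begin{lemma}\label{contrast}
(i) $D[F]=0$ unless $F$ touches every couple of $\bj$.

(ii) If all the slots are couples, then $D=N^{-1}\sum_{b=0}^rc_bS_b+D'$, where $D'$ also satisfies (i), $D'[F]=D[F]$ if $v(F)\ge2$, and $|D'[F]|\le CN^{-2}$ if $v(F)=1$.
\end{lemma}

\begin{proof}
Assume $\chi(\bj)=1$. Exchanging the labels of the two members of a couple preserves $\theta_W$ and changes $D$ into $-D$. It preserves $\xi_F$ if $F$ does not touch this couple. This gives (i).

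Let $F$ have one outer node $u$ and touch all the couples. Suppose that a generic map contributes to $T(\bi)[F]$. Then the preimage of $u$ is adjacent to all the marks. Since every vertex without children is a mark, the tree is some $\tau_{b,\ell}$, and $F$ is the image of its $r$ edges at that vertex. In particular, $F$ determines $\bi$ and $b$. The contribution of these maps is $N^{-1}c_b+O(N^{-2})$. The sum of ${\rm sgn}(\bi)\xi_F$ over $\bi$ is $S_{u,b}(\bj)$. The other maps contribute $O(N^{-2})$ by Lemma \ref{expand}.
\end{proof}

\subsection{Testing against signatures}
Fix a set $\mathcal K$ of one or two hidden individuals. We sum $d$ of the slots over all couples, and keep the remaining slot, if any, fixed. The summed slot $j_b$ receives the weight $f_b(j_b)$, where $f_b$ is $\sigma_k$ or $\eta_k$ for some $k\in\mathcal K$.

The \emph{shape} of $F$ is its isomorphism class, where we keep track of the positions in $W$ and of the members of $\mathcal K$. There are boundedly many shapes with a given $v=v(F)$. Let $v_0$ be the number of outer nodes in $\mathcal K$. A summed slot $j_b$ is \emph{matched} if exactly one edge of $F$ touches it, and this edge is one of the two that appear in $f_b(j_b)$. Let $\iota$ be the number of matched slots.

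\begin{lemma}\label{test}
Let $G(\bj)=\sum_FG[F]\xi_F$, where $G[F]$ is a function of $\theta_W$ that is bounded by $CN^{-v(F)}$ and vanishes unless the slots are disjoint. The contribution of a given shape to $\sum_\bj G(\bj)\prod_bf_b(j_b)$ is
\begin{equation}\label{test1}
O_\prec\big(N^{-(v+v_0)/2}K^{(d+\iota)/2}\big).
\end{equation}
Suppose that $|\mathcal K|=h$, $d=hs$, and each member of $\mathcal K$ gives its weight to $s$ slots. Then $\iota\le sv_0$, and \eqref{test1} reads
\begin{equation}\label{test2}
K^{hs}N^{-h}\,O_\prec\big((N/K^s)^{(h-v_0)/2}N^{(h-v)/2}K^{-(sv_0-\iota)/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write each $f_b(j_b)$ as a difference of two variables $\xi_e$ and expand the product. In every term, each of the $v-v_0$ outer nodes outside $\mathcal K$ is touched by a simple edge. So is each summed slot that is not matched. Lemma \ref{count} gives the bound $N^{-v}N^{(v-v_0)/2}K^{(d-\iota)/2}K^\iota$.
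\end{proof}

We only apply this lemma with $v\le4$. By Lemma \ref{expand}, the terms of $D$ with $v\ge5$ add $O_\prec(N^{-5/2})$ to each entry, which is small enough in all that follows.

\section{The first estimator: the cumulants}

From here to Section \ref{final}, we assume $\gamma>\gamma_h$. We choose $\epsilon_0=\epsilon_0(\alpha,\gamma,h)$ so small that
\begin{equation}\label{small}
\Delta^{30s}\le\min\{t/t_h,\ K^s/N,\ K\}.
\end{equation}
This remains true for the smaller values of $h$.

Take intervals $J_1,\dots,J_r\subset[-1,\Delta]$, called \emph{windows}, with $r\ge2$ and $|J_1|\le1$. From now on, $T$ is given by \eqref{defT} with
$$
\omega_\tau=\int_{J_1\times\dots\times J_r}g^U_\tau(\bt)\,d\bt,\qquad U=[-2\Delta,\Delta).
$$
Let $Y^i_{b,\ell}$ be the number of actions of $i$ during $3\ell\Delta+J_b$. With $\zeta=e^{2\pi\sqrt{-1}/r}$ and $n_t=\lfloor(t-\Delta)/(3r\Delta)\rfloor$, we set
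$$
\hat T(\bi)=\frac{N^{r-1}}{\mu\,r\,n_t}\sum_{n=0}^{n_t-1}{\rm Re}\prod_{b=1}^r\Big(\sum_{\ell=1}^r\zeta^\ell\,Y^{i_b}_{b,nr+\ell}\Big).
$$
This is the empirical version of Good's formula for cumulants \cite{Good}. We define $\hat D$ from $\hat T$ by \eqref{defD}. The unknown factor $N^{r-1}/\mu$ is there only for the analysis: \emph{all our decision rules are unchanged when $\hat T$ is multiplied by a positive constant.} We write $\ip\cdot\cdot$ for the Euclidean product of arrays.

\begin{lemma}\label{noise}
There is an event $\Omega'$, with $P(\Omega')\to1$, such that the following holds. For all $z\ge1$ and every $\theta$-measurable array $w$ carried by the tuples of distinct observed individuals,
$$
P_\theta\Big(\Omega'\cap\Big\{|\ip w{\hat T-T}|>\Delta^{3r}N^{r-1}\Big(\|w\|_2\sqrt{\frac zt}+\|w\|_1\frac zt\Big)\Big\}\Big)\le2e^{-z}.
$$
The same is true if $r=2$, the windows are disjoint, and $w$ has a single nonzero entry, on the diagonal.
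\end{lemma}

\begin{proof}
We work on $\Omega$. By Lemma \ref{basic}-(iii), we may keep in $Y^i_{b,\ell}$ only the clusters started in $3\ell\Delta+U$. Given $\theta$, these counts are i.i.d.\ in $\ell$.

A joint cumulant of counts of a Poisson cluster process is the expected sum, over the clusters, of the product of these counts. By Lemma \ref{basic}, a cumulant of bounded order that involves $d$ distinct individuals is therefore at most $C\Delta N^{1-d}$. For the tuples of the statement, no point can be counted twice. So by \eqref{tree}, the joint cumulant of $(Y^{i_b}_{b,1})_{b\le r}$ is $\mu N^{1-r}T(\bi)$, up to a negligible error.

Put $\tilde Y^i_b=\sum_{\ell=1}^r\zeta^\ell Y^i_{b,\ell}$. The cumulants of order $q$ of these variables are those of the counts multiplied by $\sum_\ell\zeta^{\ell q}$. This factor is $0$ for $q<r$ and $r$ for $q=r$. Hence $X=\sum_\bi w(\bi)\prod_b\tilde Y^{i_b}_b$ has mean $r\mu N^{1-r}\ip wT$, up to $\|w\|_1$ times a negligible error.

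Next, expand $\E_\theta|X|^2$ over the partitions of the $2r$ indices $(\bi,\bi')$. No block is a singleton. For each block, view the bound $C\Delta N^{1-d}$ as a matrix, with rows given by its indices from $\bi$ and columns by its indices from $\bi'$. The entries with a given $d\ge2$ have squared Frobenius norm at most $C\Delta^2K^dN^{2-2d}\le C\Delta^2$. The value $d=1$ occurs only on the diagonal of a block with one index of each kind. So each matrix has operator norm at most $C\Delta$. Taking tensor products gives $\E_\theta|X|^2\le C\Delta^r\|w\|_2^2$. For a single entry, this bound is immediate.

Finally, $\E_\theta(Y^i_{b,\ell})^q\le C_q\Delta^q$ for all $q$. So all the counts are at most $\Delta^2$, except with negligible probability. Replace $X$ by $0$ when one of its counts exceeds $\Delta^2$. This changes its mean by $\|w\|_1$ times a negligible amount, and gives $|X|\le C\Delta^{2r}\|w\|_1$. Bernstein's inequality for the $n_t$ independent copies completes the proof.
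\end{proof}

\begin{cor}\label{noise2}
Let $r=r_h$. For $1\le d\le K$, let $\mathcal W_d$ be a $\theta$-measurable family of at most $N^{Cd}$ arrays as in Lemma \ref{noise}. Assume that each has at most $CdK^{hs}$ nonzero entries, all bounded by $C$. Then w.h.p., for all $d$ and all $w\in\mathcal W_d$,
$$
|\ip w{\hat T-T}|\le\Delta^{-r-2}\,d\,K^{hs}N^{-h}.
$$
The same holds for $\hat D-D$ and arrays indexed by slots.
\end{cor}

\begin{proof}
Take $z=C'd\log N$ with $C'$ large. We have $r-1+h=1+hs$ and $N^{1+hs}d\le t_h$. So the bound of Lemma \ref{noise} is at most $C\Delta^{3r}(\log N)(t_h/t)^{1/2}dK^{hs}N^{-h}$. Conclude by \eqref{small}. Passing to contrasts multiplies the number of entries by at most $2^r$.
\end{proof}

\section{The second estimator: the edges}\label{edges}

Let $(k,l)\in\cE_h$. We want to decide whether there is an edge $k\to l$. In this section, we assume that the following are available. If $h=1$, we know $\theta_\cO$, loops included, and we know the signatures of the hidden individuals up to sign. If $h=2$, we know all the entries of $\theta$ with an observed endpoint.

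An observed endpoint is represented by itself, as a single slot. A hidden endpoint is represented by $s$ couples, each weighted by its signature. This gives $r=r_h$ slots. The slots of $k$ have the window $[-1,0)$ and those of $l$ have the window $[0,\Delta]$. For $h\ge1$, let $w_{kl}(\bj)$ be $\chi(\bj)$ times the product of the $hs$ weights. We set
$$
\cV_{kl}=\begin{cases}
\hat T(k,l)&\hbox{if }h=0,\\[2pt]
N\,\ip{w_{kl}}{\hat D}/\|w_{kl}\|_2^2&\hbox{if }h=1,\\[2pt]
N^2\,\ip{w_{kl}}{\hat D-N^{-1}\sum_b\hat c_bS_b}/\|w_{kl}\|_2^2&\hbox{if }h=2 .
\end{cases}
$$
In the last line, we pick any hidden individual $k_0$, and $(\hat c_b)_{0\le b\le r}$ solves
\begin{equation}\label{system}
\sum_{b'=0}^r\ip{S_{k_0,b}}{S_{b'}}\,\hat c_{b'}=N\ip{S_{k_0,b}}{\hat D},\qquad0\le b\le r .
\end{equation}

\begin{lemma}\label{calib}
If $h=2$, then w.h.p., for every $k_0$, the system \eqref{system} has a unique solution, and $|\hat c_b-c_b|\le\Delta N^{-1/2}$ for all $b$.
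\end{lemma}

\begin{proof}
Here $r=2s$. By \eqref{lln}, $\|S_{k_0,b}\|_2^2=(c+o(1))K^r$. By Lemma \ref{count}, $\ip{S_{k_0,b}}{S_{k_0,b'}}\prec K^{r-1/2}$ for $b\ne b'$, and $\sum_{u\ne k_0}\ip{S_{k_0,b}}{S_{u,b'}}\prec N^{1/2}K^s$. So the matrix of the system is $K^r(c\,{\rm Id}+o(1))$.

By Lemma \ref{contrast}, the vector $\hat c-c$ solves the same system with right side $N\ip{S_{k_0,b}}{D'+\hat D-D}$. Apply \eqref{test1} to $D'$, with $\mathcal K=\{k_0\}$ and $d=r$. After multiplication by $N$, the shapes with $v\ge2$ give $O_\prec(N^{-1/2}K^r)$ if $v_0=1$, and $O_\prec(K^s)$ if $v_0=0$. Those with $v=1$ carry an extra factor $N^{-1}$ and give $O_\prec(K^r/N)$. Finally, $K^s\le K^r/N$, and $N|\ip{S_{k_0,b}}{\hat D-D}|\le K^r/N$ by Corollary \ref{noise2}.
\end{proof}

There are four \emph{kinds} of pairs $(k,l)$, according to which endpoints are hidden. We add a fifth kind, the observed loops $k=l\in\cO$, for which $\cV_{kk}=\hat T(k,k)$.

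\begin{prop}\label{edge}
For each kind, there are deterministic $\beta_0,\beta_1,\beta_2\ge0$ with $\beta_1-\beta_2\ge c$ such that w.h.p., uniformly over the pairs of this kind,
$$
\cV_{kl}=\beta_0+\beta_1\theta_{lk}+\beta_2\theta_{kl}+o(1).
$$
Consequently, w.h.p., $\theta_{lk}=1$ if and only if $|\cV_{kl}|$ exceeds the midpoint between the minimum and the maximum of $|\cV|$ over this kind.
\end{prop}

\begin{proof}
Step 1: error terms. If $h\ge1$, then $\|w_{kl}\|_2^2=(c+o(1))K^{hs}$ by \eqref{lln}. By Corollary \ref{noise2}, we may replace $\hat T,\hat D$ by $T,D$.

If $h=0$, Lemma \ref{expand} with $W=\{k,l\}$ gives $T(k,l)=T[\emptyset]+O_\prec(N^{-1/2})$.

If $h=2$, then \eqref{test2} shows that $\ip{w_{kl}}{N^{-1}S_b}\prec K^{2s}N^{-2}(N/K^s)^{1/2}N^{1/2}$. By Lemma \ref{calib} and \eqref{small}, we may replace $\hat c_b$ by $c_b$. We are then testing $D'$. Its shapes with $v=1$ contribute $O_\prec(N^{-1/2})$ to $\cV_{kl}$.

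For $h\ge1$ there is no term with $v=0$, by Lemma \ref{contrast}. So only the shapes with $v\ge h$ are left. By \eqref{test2}, they contribute $o(1)$, unless $v=v_0=h$ and $\iota=hs$.

Step 2: the main term. The remaining sets are $F=F_0\cup F'$. Here $F_0$ contains one edge from each hidden endpoint to each of its couples, and the edges of $F'$ have both endpoints in $\{k,l\}$. By Lemma \ref{expand}, we may keep only the generic maps, at a cost $O(1/N)$. Then $F_0$ determines $\bi$, and the sum of $\chi(\bj)\,{\rm sgn}(\bi)\xi_{F_0}$ over $F_0$ is $w_{kl}(\bj)$.

In a contributing tree, let $\mathsf k$ be the mark of $k$ if $k$ is observed, and the common unmarked parent of its $s$ marks if $k$ is hidden. Define $\mathsf l$ in the same way. After summation over $F'$, the tree contributes to $\cV_{kl}$ a deterministic nonnegative number. This number is multiplied by $\theta_{lk}$ if $\mathsf k\to\mathsf l$ is an edge of the tree, and by $\theta_{kl}$ if $\mathsf l\to\mathsf k$ is one. The same description applies to $T[\emptyset]$ when $h=0$, loops included. This proves the formula for $\cV_{kl}$.

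Step 3: the direction. A contributing tree with the edge $\mathsf k\to\mathsf l$ consists of this edge, of the $hs$ edges of $F_0$, and of a chain of $\ell\ge0$ unmarked ancestors. The chain has weight $(\Lambda p)^\ell$. As $\Delta,L\to\infty$, monotone convergence gives
$$
\beta_1\to\iint\frac{\mathsf A(x)\phi(y)\mathsf B(x+y)}{1-\Lambda p}\,dx\,dy,\qquad
\beta_2\to\iint\frac{\mathsf A(x)\phi(y)\mathsf B(x-y)}{1-\Lambda p}\,dx\,dy .
$$
Here $\mathsf A=\indiq_{[-1,0)}$ if $k$ is observed, and $\mathsf A(x)=(\int_{-1}^0\phi(x'-x)dx')^s$ otherwise. Likewise, $\mathsf B=\indiq_{[0,\infty)}$ if $l$ is observed, and $\mathsf B(x)=(\int_0^\infty\phi(x'-x)dx')^s$ otherwise.

Take independent variables $x',y,y',y''$, where $x'$ is uniform on $[-1,0)$ and the others have density $\phi/\Lambda$. Replace $y'$ by $0$ if $k$ is observed, and $y''$ by $0$ if $l$ is observed. Up to constants, $\mathsf A$ is a power of the density of $x'-y'$, and $\mathsf B$ is a power of the distribution function of $-y''$. So the first limit is strictly larger than the second provided that $P(|x'-y'+y''|<y)>0$. This holds, because $y>\max(y',y'')$ with probability at least $1/3$, and $|x'|$ can be arbitrarily small.

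Step 4. W.h.p., both values $(0,0)$ and $(1,1)$ of $(\theta_{lk},\theta_{kl})$ occur in each kind. The midpoint is then $\beta_0+(\beta_1+\beta_2)/2+o(1)$, which separates $\beta_0+\beta_2$ from $\beta_0+\beta_1$.
\end{proof}

The rule uses only $|\cV_{kl}|$, so the signs of the signatures play no role when $h=1$.

\section{The third estimator: the signatures}\label{sign}

In this section $\theta_\cO$ is known, $h=1$ and $r=s+1\ge3$. All the slots are couples, and all the windows are $[0,\delta]$, where $\delta=1/\Delta$. Such short windows make $c_0$ dominant in \eqref{defc}:
\begin{equation}\label{c0}
\omega_\tau\le C\delta^r,\qquad c_0\ge c\delta^r,\qquad c_b\le C\delta^{r+1}\quad(1\le b\le r).
\end{equation}
The first bound follows from Lemma \ref{basic}. For the second, choose $x_0$ with $\int_0^{x_0}\phi\ge\Lambda/2$. Then $c_0\ge\int_{-x_0}^\delta(\int_0^\delta\phi(x'-x)dx')^rdx\ge c\delta^r$ by Jensen's inequality. For the third, note that in $\tau_{b,\ell}$, the unmarked child of the mark $b$ must also be born during $[0,\delta]$.

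\subsection{Definition}
Let $\cJ$ be the set of couples $j$ with $\theta_{ii'}=0$ for all $i,i'\in j$. Its size is $n=(1-p)^4K/2+O_\prec(K^{1/2})$. Since $\chi$ vanishes if a couple is outside $\cJ$, only the restrictions of the signatures to $\cJ$ are ever used. We keep the notation $\sigma_k$ for them. For an array $G$ on $\cJ^r$ and $x\in\mathbb R^\cJ$, define $G(x)\in\mathbb R^\cJ$ by
$$
G(x)_j=\sum_{j_2,\dots,j_r}G(j,j_2,\dots,j_r)\,x(j_2)\cdots x(j_r).
$$
Let $\nu=2p(1-p)$, and let $\hat\nu$ be the same expression with $p$ replaced by the density of $\theta_\cO$. Let $\cX$ be the set of $x\in\{-1,0,1\}^\cJ$ such that
$$
\big|\,\|x\|_2^2-\hat\nu n\big|\le n^{3/4},\qquad\Big\|\sum_{u\in\cO}S_{u,b}(x)\Big\|_\infty\le n^{s-1/4}\quad(0\le b\le r).
$$
Put $\hat G=N\hat D/c_0$, where the normalization is again irrelevant. Put
$$\hat\lambda=\max_{x\in\cX}\ip{\hat G(x)}x/\|x\|_2^2 .$$
We \emph{accept} $x\in\cX$ if $\|\hat G(x)-\hat\lambda x\|_\infty\le\delta^{1/4}\hat\lambda$.

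\begin{prop}\label{signatures}
W.h.p., every $\sigma_k$ with $k\in\cH$ is accepted, and every accepted vector equals $\pm\sigma_k$ for exactly one $k\in\cH$.
\end{prop}

By Lemma \ref{contrast}, we have
\begin{equation}\label{dec}
\hat G=\sum_{k\in\cH}G_k+\sum_{u\in\cO}G_u+R+\mathcal N,
\end{equation}
where $G_u=\sum_b(c_b/c_0)S_{u,b}$, $R=ND'/c_0$ and $\mathcal N=N(\hat D-D)/c_0$. The array $D'$ is linear in the weights $\omega_\tau\le Cc_0$. So $D'/c_0$ satisfies the bounds proved for $D'$. We set $\rho=(1-p)^{4r(r-1)}$ and $\lambda=\rho(\nu n)^s$.

\subsection{Some auxiliary estimates}

\begin{lemma}\label{typical}
W.h.p., the following hold for all distinct $k,l\in\cH$ and all $x\in[-1,1]^\cJ$.

(i) $|\,\|\sigma_k\|_2^2-\nu n|\le n^{2/3}$, $|\ip{\sigma_k}{\sigma_l}|\le n^{2/3}$, $|\hat\nu-\nu|\le n^{-1/2}$ and $\sigma_k\in\cX$.

(ii) $\|G_k(\sigma_k)-\lambda\sigma_k\|_\infty+\|\sum_{k'\in\cH\setminus\{k\}}G_{k'}(\sigma_k)\|_\infty+\|R(\sigma_k)\|_\infty\le C\delta n^s$.

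(iii) $\sum_\bj\chi(\bj)\prod_bx(j_b)=\rho(\sum_jx(j))^r+O(n^{r-1/2})$.

(iv) All entries of $R$ are bounded by $\delta^{-1/8}$, and $|\ip{R(x)}x|\le\delta n^r$.
\end{lemma}

\begin{proof}
(i) The first three bounds follow from Hoeffding's inequality. By Lemma \ref{count}, each coordinate of $\sum_{u\in\cO}S_{u,b}(\sigma_k)$ is $O_\prec(K^{(s+1)/2})$. Since $(s+1)/2\le s-1/2$, we get $\sigma_k\in\cX$.

(ii) We have $S_{k,0}(\sigma_k)_j=\sigma_k(j)\sum\chi(j,j_2,\dots,j_r)\prod_{b\ge2}\sigma_k(j_b)^2$. For $j\in\cJ$, the sum is $\lambda+O_\prec(K^{s-1/2})$ by \eqref{lln}. The other terms of $G_k$ give $O(\delta n^s)$ by \eqref{c0}. By \eqref{test2} with $h=1$, the second norm is $O_\prec(K^s(N/K^s)^{1/2})$ and the third is $O_\prec(K^sN^{-1/2})$. Conclude by \eqref{small}.

(iii) Let $\chi_2(j,j')$ indicate that the couples $j,j'$ are distinct and have no edge between them. On $\cJ^r$, we have $\chi(\bj)=\prod_{b<b'}\chi_2(j_b,j_{b'})$. The symmetric matrix $(\chi_2(j,j')-(1-p)^8)$ has independent, bounded and centred entries above the diagonal. So its norm is $O(\sqrt K)$ w.h.p., see \cite[Section 4.4]{Ver}. Replace the factors $\chi_2(j_b,j_{b'})$ by $(1-p)^8$ one at a time. For fixed values of the other indices, the error is a bilinear form of this matrix in two vectors with entries in $[-1,1]$. So each replacement costs $O(n^{r-2}n^{3/2})$.

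(iv) The entries of $R$ are $O_\prec(1)$, and the terms with $v\ne2$ give $O_\prec(N^{-1/2})$. It remains to bound the contribution to $\ip{R(x)}x$ of a shape with two outer nodes $u,u'$. Every couple is adjacent to $u$ or $u'$, and $r\ge3$. So two couples are adjacent to the same outer node, say $u$. Fix the other couples, and call $M$ the resulting matrix. For $j\ne j'$,
$$
(MM^T)(j,j')=N^{-2}\sum_{j''}\sum_{u,u',\tilde u,\tilde u'}B\,\xi_F\,\xi_{\tilde F}.
$$
Here $F$ is built on $(j,j'',u,u')$, $\tilde F$ is built on $(j',j'',\tilde u,\tilde u')$, and $B$ is a bounded function of $\theta_W$ and $\theta_{\tilde W}$.

We split the sum according to the coincidences among its variables, and use Lemma \ref{count}. An outer node that lies in $j\cup j'$ gives a factor $O(1)$. Two outer nodes that coincide give at most $N$ together. Any other outer node has a simple edge and gives $N^{1/2}$. There are three cases.
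\begin{itemize}
\item Some outer node lies in $j\cup j'$. The total is then $O_\prec(KN^{-1/2})$.
\item None does, and $u\in\{\tilde u,\tilde u'\}$. An edge between $u$ and $j$ is then simple. So the merged node gives $N^{1/2}$, and the total is again $O_\prec(KN^{-1/2})$.
\item None does, and $u\notin\{\tilde u,\tilde u'\}$. An edge between $u$ and $j''$ is then simple. So $j''$ is active, and the total is $O_\prec(K^{1/2})$.
\end{itemize}
Thus the entries of $MM^T$ are $O_\prec(K^{1/2})$ off the diagonal, and they are $O_\prec(K)$ on it. Bounding its norm by its absolute row sums gives $\|M\|\prec K^{3/4}$. So the shape contributes $O_\prec(K^{r-1/4})$, uniformly in $x$.
\end{proof}

\begin{lemma}\label{weibull}
Let $(f_k)$ be at most $N$ i.i.d.\ variables with $\|f_k\|_{L^q}\le Cq^{r/2}\varsigma$ for all $q\ge2$. Let $M,z>0$ and $\tilde f_k=f_k\indiq_{\{|f_k|\le M\}}$. With probability at least $1-2e^{-z}$,
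$$
\Big|\sum_k(\tilde f_k-\E\tilde f_k)\Big|\le C\big(\varsigma\sqrt{Nz}+z\,\varsigma^{2/r}M^{1-2/r}\big).
$$
\end{lemma}

\begin{proof}
The moment bounds give $\E[f_k^2\exp(c|f_k/\varsigma|^{2/r})]\le C\varsigma^2$. If $|y|\le c\varsigma^{-2/r}M^{2/r-1}$, then $|y\tilde f_k|\le c|f_k/\varsigma|^{2/r}$. Hence $\E e^{y\tilde f_k}\le\exp(y\E\tilde f_k+Cy^2\varsigma^2)$. Conclude by Chernoff's bound.
\end{proof}

Let $\theta_\cO$ and an array $w$ be given. The variables $\ip w{S_{k,b}}$, $k\in\cH$, are then i.i.d.\ centred polynomials of degree $r$, with $L^2$ norm at most $C\|w\|_2$. By \eqref{hyp}, the lemma applies to them with $\varsigma=\|w\|_2$, or any larger number.

\subsection{Proof of Proposition \ref{signatures}}
Step 1. We show that w.h.p., for each $x\in\cX$, there is a set $\mathcal I\subset\cH$ such that, with $a_k=\ip x{\sigma_k}/(\nu n)$,
\begin{equation}\label{landscape}
\ip{\hat G(x)}x=\lambda\nu n\Big(\sum_{k\in\mathcal I}a_k^r+O(\delta^{1/3})\Big),\qquad\sum_{k\in\mathcal I}a_k^2\le1+\delta .
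\end{equation}
The last three terms of \eqref{dec} contribute $O(\delta n^r)$. This follows from the definition of $\cX$, from Lemma \ref{typical}-(iv), and from Corollary \ref{noise2} with $d=n$.

For the first term, we use Lemma \ref{weibull} with $\varsigma=n^{r/2}$ and $z=2n$, which allows a union bound over the $3^n$ vectors $x$. Note that $\varsigma\sqrt{Nz}=n^r(2N/n^s)^{1/2}\le\delta n^r$. With $M=n^r$ there is no truncation, and we get $\sum_{k\in\cH}\ip{S_{k,b}(x)}x=O(n^r)$. By \eqref{c0}, the terms with $b\ge1$ thus contribute $O(\delta n^r)$.

For $f_k=\ip{S_{k,0}(x)}x$, we take $M=\delta n^r$. Since $M/\varsigma\ge n$, the mean of $\tilde f_k$ is negligible. Hence
$$
\sum_{k\in\cH}f_k=\sum_{k\in\mathcal I}f_k+O(\delta^{1-2/r}n^r),\qquad\mathcal I=\{k\in\cH:|f_k|>\delta n^r\}.
$$
By Lemma \ref{typical}-(iii), $f_k=\lambda\nu n\,a_k^r+O(n^{r-1/2})$. So $|a_k|\ge c\delta^{1/3}$ for $k\in\mathcal I$. By Lemma \ref{typical}-(i), the Gram matrix of at most $1/\delta$ signatures has norm at most $\nu n+n^{2/3}/\delta$. So $\sum a_k^2\le1+\delta$ over any such set. These two facts force $|\mathcal I|\le1/\delta$, and \eqref{landscape} follows.

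Step 2. By Lemma \ref{typical} and Corollary \ref{noise2} with $d=1$, we have $\|\hat G(\sigma_k)-\lambda\sigma_k\|_\infty\le C\delta n^s$. This bounds $\hat\lambda$ from below, and \eqref{landscape} bounds it from above. We get $\hat\lambda=\lambda(1+O(\delta^{1/3}))$. Hence every $\sigma_k$ is accepted.

Step 3. Let $x$ be accepted. Then $\ip{\hat G(x)}x\ge(1-\delta^{1/4})\hat\lambda\|x\|_2^2$. By \eqref{landscape}, $a_k^{r-2}\ge1-C\delta^{1/4}$ for some $k$. If $r$ is even, $-x$ is accepted too, so in all cases we may assume $a_k>0$. Then $y=x-\sigma_k$ satisfies $\|y\|_2^2\le C\delta^{1/4}n$. The number $d$ of its nonzero coordinates satisfies $d\le\|y\|_2^2$.

Step 4. Assume $d\ge1$. For any array $G$, replacing $\sigma_k$ by $x$ changes each coordinate of $G(\cdot)$ by at most $Cdn^{s-1}$ times the largest entry of $|G|$. So Lemma \ref{typical} and the definition of $\cX$ give
$$
\Big\|G_k(x)+\sum_{u\in\cO}G_u(x)+R(x)-\lambda\sigma_k\Big\|_\infty\le C\delta^{1/8}n^s .
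$$
For given $k$ and $d$, there are at most $(2n)^d\le N^d$ possible vectors $x$. The array $y\otimes x^{\otimes s}$ has at most $dn^s$ nonzero entries. So Corollary \ref{noise2} gives $\ip{\mathcal N(x)}y=O(\delta dn^s)$, uniformly in $k,d,x$.

Next, condition on $\theta_\cO$ and $\sigma_k$. Apply Lemma \ref{weibull} with $\varsigma=2(dn^s)^{1/2}$, $M=2dn^s$ and $z=5d\log N$. There is no truncation. W.h.p., uniformly in $k,d,x$,
$$
\Big|\sum_{l\in\cH\setminus\{k\}}\ip{G_l(x)}y\Big|\le Cdn^s\Big(\sqrt{\frac{N\log N}{n^s}}+\Big(\frac dn\Big)^{s/r}\log N\Big)=o(dn^s),
$$
since $d/n\le C\delta^{1/4}$. Altogether, $\ip{\hat G(x)}y=\lambda\ip{\sigma_k}y+o(dn^s)$. Since $x$ is accepted, we also have $\ip{\hat G(x)}y=\lambda\ip xy+o(dn^s)$. Thus $\lambda\|y\|_2^2=o(dn^s)$, which is impossible because $\lambda\ge cn^s$ and $\|y\|_2^2\ge d$.

So $x=\sigma_k$. The uniqueness of $k$ follows from Lemma \ref{typical}-(i). \qed

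\section{The final result above the threshold}\label{final}

\begin{proof}[Proof of Theorem \ref{up}]
The estimator runs the following steps, and stops once $\cE_h$ has been treated.
\begin{enumerate}
\item Find $\theta_\cO$, loops included, by Proposition \ref{edge} with $h=0$.
\item Compute the accepted vectors of Section \ref{sign}, and create one hidden individual for each of them, up to sign. By Proposition \ref{signatures}, the created individuals are in bijection with $\cH$. This gives $N$ and defines $\pi$.
\item Find the entries in $\cE_1$ by Proposition \ref{edge} with $h=1$.
\item Find the entries in $\cE_2$ by Proposition \ref{edge} with $h=2$.
\end{enumerate}
Each step was analysed with the true values of its inputs. It receives these values on the event that the previous steps succeed. So w.h.p.\ all the steps succeed, and no independence between them is needed. Each rule is invariant under a positive rescaling of $\hat T$. Hence it uses only the observation, $s$ and $\epsilon_0$.
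\end{proof}

\section{Optimality of the thresholds}

\subsection{Information in a cluster process}
Let $\mathbb S=\cO\times[0,2\Delta)$, of volume $|\mathbb S|=2K\Delta$. Fix $\mu_0>0$ and an integer $Q$. Let $\vartheta$ be a random element of a finite set $\Theta$. For each value of $\vartheta$, let $\nu_\vartheta$ be a finite measure on the configurations of at most $Q$ points of $\mathbb S$. Assume that it has bounded factorial moment densities $\kappa^\vartheta_1,\dots,\kappa^\vartheta_Q$.

Given $\vartheta$, draw a Poisson process of configurations with intensity $\nu_\vartheta$. Let $X$ be the sum of these configurations and of an independent Poisson process $\Pi$ of rate $\mu_0$ on $\mathbb S$. We write $\mathbf I$ for mutual information.

\begin{lemma}\label{info}
Assume that $\sum_{r=1}^Q|\mathbb S|^{r/2}\|\kappa_r^\vartheta-\kappa_r^{\vartheta'}\|_\infty\le\varrho$ for all $\vartheta,\vartheta'\in\Theta$. Then for every even $q\ge2$,
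$$
\mathbf I(\vartheta;X)\le C(\varrho^2+\varrho^q\log|\Theta|),
$$
where $C$ depends only on $q$, $Q$ and $\mu_0$.
\end{lemma}

\begin{proof}
Step 1. Fix $\vartheta,\vartheta'$ and put $g_r=\kappa^\vartheta_r-\kappa^{\vartheta'}_r$. For $y\in[0,1]$, let $P_y$ and $\E_y$ correspond to the intensity $y\nu_\vartheta+(1-y)\nu_{\vartheta'}$. The law of the sum of the configurations is a convolution exponential. Differentiating it gives, for bounded $f$,
$$
\frac d{dy}\E_yf(X)=\int\E_y[f(X+\mathsf c)-f(X)]\,(\nu_\vartheta-\nu_{\vartheta'})(d\mathsf c).
$$
Let $\partial_xf(X)=f(X+\delta_x)-f(X)$. Then $f(X+\mathsf c)=\prod_{x\in\mathsf c}(1+\partial_x)f(X)$. Expanding the product, we get
$$
\frac d{dy}\E_yf(X)=\sum_{r=1}^Q\frac1{r!}\int_{\mathbb S^r}g_r(\mathbf x)\,\E_y[\partial_{x_1}\cdots\partial_{x_r}f(X)]\,d\mathbf x=\E_y[f(X)\,\mathcal S].
$$
Here $\mathcal S=\sum_rI_r(g_r)/(r!\mu_0^r)$, and $I_r$ is the multiple Wiener--It\^o integral with respect to the compensated process $\Pi$. The last equality is the multivariate Mecke formula for $\Pi$, applied given the configurations.

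The law of $\mathcal S$ does not depend on $y$. By the diagram formula \cite[Chapter 12]{LP}, $\E[I_r(g)^q]$ is a sum over partitions of the $qr$ variables into blocks of size at least $2$, with one integration per block. It is therefore at most $C\|g\|_\infty^q|\mathbb S|^{qr/2}$. Hence $\|\mathcal S\|_{L^q}\le C\varrho$.

Step 2. For an event $B$, H\"older's inequality gives $|\frac d{dy}P_y(B)|\le C\varrho P_y(B)^{1-1/q}$. Hence
\begin{equation}\label{ev}
P_\vartheta(B)^{1/q}\le P_{\vartheta'}(B)^{1/q}+C\varrho .
\end{equation}
If $|f|\le1$, the derivatives of both $\E_yf$ and $\E_yf^2$ are at most $C\varrho(\E_yf^2)^{1/2}$. So $(\E_yf^2)^{1/2}\le(\E_0f^2)^{1/2}+C\varrho$, and
\begin{equation}\label{fn}
\E_\vartheta f-\E_{\vartheta'}f\le C\varrho\big((\E_{\vartheta'}f^2)^{1/2}+\varrho\big).
\end{equation}
By Jensen's inequality, \eqref{ev} and \eqref{fn} remain true when $P_{\vartheta'}$ is replaced by the unconditional law $\bar P$ of $X$.

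Step 3. Let $\mathsf p(\vartheta)>0$ be the probability of the value $\vartheta$. Then $\mathsf L=dP_\vartheta/d\bar P\le1/\mathsf p(\vartheta)$. For $B=\{\mathsf L>2\}$, we have $\bar P(B)\le P_\vartheta(B)/2$. So \eqref{ev} gives $P_\vartheta(B)\le C\varrho^q$. For $f=(\mathsf L-1)\indiq_{B^c}$, we have $\E_\vartheta f-\bar\E f=\bar\E f^2$. So \eqref{fn} gives $\bar\E f^2\le C\varrho^2$. Since $x\log x-x+1\le(x-1)^2$,
$$
\bar\E[\mathsf L\log\mathsf L-\mathsf L+1]\le\bar\E f^2+P_\vartheta(B)\log\frac1{\mathsf p(\vartheta)} .
$$
The average of the left side over $\vartheta$ is $\mathbf I(\vartheta;X)$, and that of $\log(1/\mathsf p(\vartheta))$ is at most $\log|\Theta|$.
\end{proof}

\subsection{The cumulants of low order}

\begin{lemma}\label{entropy}
As $\theta$ varies, the family of all $T_\tau(\bi)$, with $r<r_h$, $\tau\in\mathbb T_r$, $m(\tau)\le L$ and $\bi\in\cO^r$, takes at most $\exp(o(|\cE_h|))$ values.
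\end{lemma}

\begin{proof}
There are at most $(\log N)^C$ trees. Each $T_\tau(\bi)$ is a fixed multiple of an integer in $[0,N^L]$. So the logarithm of the number of values is at most $K^{r_h-1}(\log N)^C$. For $h=0$ this is $o(K^2)$. For $h=1$ it is $K^s(\log N)^C=o(NK)$.

Let $h=2$, so that $r\le2s-1$. The tree $\tau$ has a vertex $w$ such that each component of $\tau\setminus\{w\}$ contains at most $r/2$ marks, hence at most $s-1$ marks. To find it, keep moving into the component with more than half of the marks; this walk never turns back. For each component, consider the product of the $\theta$'s over its edges and over the edge joining it to $w$. Sum this product over the images of the unmarked vertices of the component. The result is an integer in $[0,N^L]$, indexed by $\psi(w)\in[N]$ and by at most $s-1$ observed individuals. These integers determine $T_\tau$: multiply them, and sum over $\psi(w)$ if $w$ is unmarked. So the logarithm of the number of values is at most $NK^{s-1}(\log N)^C=o(N^2)$.
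\end{proof}

\subsection{Proof of Theorem \ref{low}}
We now choose $\epsilon_0$ so small that $\Delta^{30s}\le\min\{t_h/t,N/K\}$. In particular, $|\mathbb S|\le N^{1-c}$. So we can fix an integer $Q\ge2s$ such that
\begin{equation}\label{Q}
N^{-Q}|\mathbb S|^{Q+1}\le N^{-1}t_h^{-1}.
\end{equation}

Step 1: a more informative experiment. Let $\theta\in\Omega$, $U=[0,\Delta)$ and $\mu_0=\mu/(2e)$. An immigrant has no child with probability at least $e^{-1}$. So each observed individual produces clusters of size one at rate at least $2\mu_0$.

Start from the intensity measure of the traces on $\mathbb S$ of the clusters started in $U$. Remove singletons at rate $2\mu_0$ on $\cO\times U$, and remove the traces with more than $Q$ points. Call the result $\nu_\theta$. Given $\theta$, let $(X_\ell)_{0\le\ell\le t/\Delta}$ be independent copies of the process $X$ of Lemma \ref{info}.

Shift each $X_\ell$ by $\ell\Delta$, and add them together with an independent Poisson process of rate $\mu_0$ on $\cO\times U$. The Poisson backgrounds overlap and restore the removed singletons. So the sum can be coupled to equal the observation on $[0,t]$, unless some cluster lasts longer than $\Delta$ or some trace has more than $Q$ points. The first event has probability $o(1)$ by Lemma \ref{basic}. The second has probability at most $(t+1)\int_{\mathbb S^{Q+1}}\kappa^U_{Q+1}$, which is $o(1)$ by Lemma \ref{basic} and \eqref{Q}. It is thus enough to prove the theorem for estimators based on $(X_\ell)$ and on independent noise.

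The densities $\kappa^\theta_r$ of $\nu_\theta$ are obtained from $\kappa^U_r$ by two changes. Removing the singletons subtracts a function that does not depend on $\theta$. Removing the large traces subtracts at most the integral of $\kappa^U_{Q+1}$ over $Q+1-r$ variables, hence at most $CN^{-Q}|\mathbb S|^{Q+1-r}$.

Step 2: conditioning. Let $\mathcal G_0$ be trivial, let $\mathcal G_1=\theta_\cO$, and let $\mathcal G_2$ consist of all the entries of $\theta$ outside $\cE_2$. Then $\mathcal G_h$ contains the entries given to the estimator, and is independent of the entries in $\cE_h$.

Apply Lemma \ref{expand} to one tree, with $\bi\in\cO^r$ and $W=\{i_1,\dots,i_r\}$. The part of $T_\tau(\bi)$ with $v(F)<h$ is a function of $\mathcal G_h$. The rest is $O_\prec(N^{-h/2})$. Let $\Omega''\subset\Omega$ be the event that this rest is at most $\Delta N^{-h/2}$ in absolute value, for all $r\le Q$, $m(\tau)\le L$ and $\bi\in\cO^r$. Then $P(\Omega'')\to1$. We may therefore redefine all the $X_\ell$ to be empty outside $\Omega''$.

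Let $\mathcal C$ consist of $\indiq_{\Omega''}$ and of the family of Lemma \ref{entropy}. Take $\theta,\theta'\in\Omega''$ with the same values of $\mathcal G_h$ and $\mathcal C$. By \eqref{tree} and Lemma \ref{basic}, up to a negligible term,
$$
\|\kappa_r^\theta-\kappa_r^{\theta'}\|_\infty\le\Delta^2N^{1-r-h/2}\indiq_{\{r\ge r_h\}}+CN^{-Q}|\mathbb S|^{Q+1-r}.
$$
Recalling \eqref{Q}, we see that Lemma \ref{info} applies conditionally on $(\mathcal G_h,\mathcal C)$, with
$$
\varrho^2=C\Delta^{4+r_h}K^{r_h}N^{2-2r_h-h}=C\Delta^{4+r_h}\,\frac{K^{2-h}N^h}{t_h}.
$$
This is at most $C\Delta^{4+2s}K^2/N^2\le N^{-c}$, while $\log|\Theta|\le N^2$. Taking $q$ large, we get $\mathbf I(\theta;X_0\mid\mathcal G_h,\mathcal C)\le C\varrho^2$. The $X_\ell$ are i.i.d.\ given $\theta$. By the chain rule and Lemma \ref{entropy},
\begin{equation}\label{total}
\mathbf I\big(\theta|_{\cE_h};(X_\ell)_\ell,\mathcal G_h\big)\le o(|\cE_h|)+C(t+1)\varrho^2=o(|\cE_h|).
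\end{equation}

Step 3: Fano's argument. Let $B$ be the event of the theorem. Let $P'$ be the law with the same marginals as $P$, under which $\theta|_{\cE_h}$ is independent of the inputs of the estimator. Under $P'$, given $\hat\theta$ and for a fixed $\pi$, the errors are independent, and each has probability at least $\min(p,1-p)$. If $h\ge1$, then $\log N!=o(|\cE_h|)$. If $h=0$, then $\mathfrak S$ acts trivially on $\cE_0$. In both cases, Hoeffding's inequality gives $P'(B)\le\exp(-\varepsilon^2|\cE_h|)$.

By the data processing inequality, $P(B)\log(1/P'(B))$ is at most $\log2$ plus the left side of \eqref{total}. Hence $P(B)\to0$. \qed

\begin{proof}[Proof of Corollary \ref{subpoly}]
Take $\gamma>0$ with $t\le N^\gamma$. Take $\alpha$ so small that $\gamma_2>\gamma$, with $1/\alpha\notin\mathbb N$. Give the statistician the first $\lceil N^\alpha\rceil$ processes up to time $N^\gamma$. This changes $\cE_2$ by $o(N^2)$ pairs. Apply Theorem \ref{low}, with the minimum over all permutations.
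\end{proof}

\end{document}
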